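\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Slow Point Conditions for Loewner Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shekhar, Tran and Wang proved that a Loewner chain has a simple trace if, at every time $t$, the total variation of the driver on $[t-s,t]$ is at most $c\sqrt s$ for some $c<2$ and all small $s$. We show that the optimal constant is $4$, and we determine the optimal constant for the $p$-variation for every $p$. With the constant $2$, it is enough to bound the $2$-variation along one sequence of scales, and this is again optimal. For drivers of finite variation we prove a comparison theorem, which for monotone drivers is necessary and sufficient up to a factor $1+\eps$. As an application, the chain driven by $\sqrt\kappa$ times the running maximum of Brownian motion has a phase transition at $\kappa=2\pi$.
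\end{abstract}

\section{Introduction and Results}

Loewner's differential equation \cite{Loewner} turns a real function of time into a growing family of planar sets. Since the arrival of Schramm-Loewner evolution, the functions of interest are often rough, and it is a basic problem to tell from the function whether the sets are drawn by a curve. We work with the chordal equation in the upper half plane $\HH$, and refer to \cite{Lawler} for background.

Let $C_0[0,T]$ be the space of continuous real functions on $[0,T]$ vanishing at $0$. Given a \emph{driver} $U\in C_0[0,T]$, consider
\begin{equation}\label{LDE}
\dot g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z .
\end{equation}
The points of $\overline\HH$ whose solution has met $U$ by time $t$ form a compact set $K_t$. The map $g_t$ is conformal from $H_t=\HH\setminus K_t$ onto $\HH$, and we write $f_t=g_t^{-1}$. A continuous curve $\gamma$ in $\overline\HH$ with $\gamma_0=0$ is a \emph{trace} if each $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. A trace exists if and only if
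\begin{equation}\label{RS}
\gamma_t=\lim_{y\to0+}f_t(U_t+iy)
\end{equation}
exists for all $t$ and is continuous in $t$, and it is then given by this formula; see \cite[Theorem 4.1]{RS} and \cite[Section 4.4]{Lawler}. We call the trace \emph{simple} if it is injective and $\gamma_t\in\HH$ for $t>0$.

Following \cite{ZZ}, we say that $U$ is \emph{captured at time $t$} if a real solution of $\dot G=2/(G-U)$, started away from $U$ at some earlier time, meets $U$ at time $t$. It is \emph{captured} if this happens for some $t\le T$. A driver with a simple trace is not captured. We are concerned with three questions.
\begin{enumerate}
\item Which bounds on $U$, imposed at each time separately, force a simple trace?
\item What are the best constants in these bounds?
\item When is capture essentially the only obstruction to a simple trace?
\end{enumerate}

Here is what is known. By Marshall-Rohde \cite{MR} and Lind \cite{Lind}, a driver with $1/2$-H\"older norm $\|U\|_{1/2}<4$ has a simple trace. Spirals without a trace occur for drivers asymptotic to $4\sqrt{T-t}$ \cite{LMR}. Drivers of finite energy are treated in \cite{FS}, Brownian drivers in \cite{RS,LSW}, and semimartingales in \cite{MSY}. Topological criteria are given in \cite{PS}. Zhang-Zinsmeister \cite{ZZ} found sharp pointwise bounds on $|U_t-U_{t-s}|/\sqrt s$ which exclude capture, and so make the trace simple provided that it exists.

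The work closest to ours is that of Shekhar-Tran-Wang \cite{STW}, where a pointwise bound does produce the trace. For an interval $I$ and $1\le p<\infty$, let
\[
\|U\|_{p;I}=\sup\Big(\sum_i|U_{t_{i+1}}-U_{t_i}|^p\Big)^{1/p},
\]
the supremum being over partitions of $I$. Let $\|U\|_{\infty;I}$ be the oscillation of $U$ on $I$, and put
\[
V_p(t,s)=\|U\|_{p;[t-s,t]}\in[0,\infty].
\]
This quantity is nonincreasing in $p$. Theorem 1.1 of \cite{STW} gives a simple trace when $U$ has finite total variation and
\begin{equation}\label{C1}
\limsup_{s\to0+}V_1(t,s)/\sqrt s<2\qquad\text{for all }t\in(0,T].
\end{equation}
Its authors suggest, by analogy with Brownian slow points, that $2$ is optimal. They also raise the problem of treating finite $p$-variation for $p>1$.

To state our results we need a family of constants. For $1\le p\le2$ and $c>0$, let
\[
\phi(u)=c\,(u^{p/2}-1)^{1/p},\qquad u\ge1 .
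\]
Call $c$ \emph{$p$-admissible} if there are $1<\sigma\le r$ and a positive function $x$ on $[\sigma,r]$ with
\begin{equation}\label{adm}
x'=\phi'-\frac2x,\qquad x(\sigma)=\phi(\sigma),\qquad x(r)^2\ge4(\sigma-1)r .
\end{equation}
Define
\[
c_p=\min\big\{4,\ \inf\{c: c\text{ is $p$-admissible}\}\big\}\quad(1\le p\le2),\qquad c_p=0\quad(2<p\le\infty).
\]
By Proposition \ref{constants}, $c_p$ is nonincreasing in $p$, and
\[
c_p=4\ \text{ for $p=1$ and all $p$ close to $1$},\qquad 2<c_p<3.7\ \text{ for }\tfrac32\le p<2,\qquad c_2=2 .
\]
Consider the following conditions on a time $t\in(0,T]$.
\begin{itemize}
\item[(S1)] $\displaystyle\liminf_{s\to0+}V_2(t,s)/\sqrt s<2$.
\item[(S2)] $\displaystyle\limsup_{s\to0+}V_p(t,s)/\sqrt s<c_p$ for some $p\in[1,2]$.
\item[(S3)] For some $\eps>0$, there is no interval $(0,s_0)$ on which a positive measurable function $\xi$ satisfies
\[
\xi(s)+\int_0^s\frac{2\,du}{\xi(u)}\le V_1(t,s)+\eps\sqrt s\qquad\text{almost everywhere.}
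\]
\end{itemize}

\begin{theorem}\label{main}
Let $U\in C_0[0,T]$. If every $t\in(0,T]$ satisfies at least one of \textup{(S1)}, \textup{(S2)}, \textup{(S3)}, then $U$ has a simple trace. In particular, the constant $2$ in \eqref{C1} can be replaced by $4$.
\end{theorem}

No finiteness of variation on $[0,T]$ and no uniformity in $t$ are assumed. Condition (S3) leads to an answer to the third question.

\begin{theorem}\label{comparison}
Let $U\in C_0[0,T]$ have finite total variation.
\begin{itemize}
\item[(a)] If the driver $t\mapsto(1+\eps)\|U\|_{1;[0,t]}$ is not captured for some $\eps>0$, then $U$ has a simple trace.
\item[(b)] Let $U$ be monotone, and let $a_*=\sup\{a\ge0: aU\text{ is not captured}\}$. Then $aU$ has a simple trace for $0\le a<a_*$, and has no simple trace for $a>a_*$.
\item[(c)] If $U$ is the running maximum of a standard Brownian motion, then $a_*=\sqrt{2\pi}$ almost surely.
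\end{itemize}
\end{theorem}

Our last result shows that the constants in (S1) and (S2) are optimal, that the inequalities must be strict, and that $\eps$ cannot be dropped from Theorem \ref{comparison}.

\begin{theorem}\label{sharp}
Let $1\le p\le\infty$. For each of the properties below, there are $T>0$ and a driver $U\in C_0[0,T]$ with that property which has finite total variation, is locally Lipschitz on $[0,T)$, is not captured, and has no trace.
\begin{itemize}
\item[(a)] $\limsup_{s\to0+}V_p(T,s)/\sqrt s=c_p$.
\item[(b)] $\liminf_{s\to0+}V_1(T,s)/\sqrt s=2$.
\item[(c)] $U$ is increasing.
\end{itemize}
\end{theorem}

Thus $2$ is not the right constant in \eqref{C1}, but it is the right one for the lower limit, for every $p\in[1,2]$. For $p>2$ no positive constant works. The case $p=\infty$ says that even $U_t-U_{t-s}=o(\sqrt s)$ at every $t$ does not give a trace. In particular, the existence of the trace cannot be removed from the hypotheses of \cite[Theorem 1.1]{ZZ}.

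We illustrate the scope of these results with some examples.
\begin{itemize}
\item Since $\|U\|_{2;I}\le\|U|_I\|_{1/2}\sqrt{|I|}$, condition (S1) is unaffected by adding an $\alpha$-H\"older function with $\alpha>1/2$. So Theorem \ref{main} covers the sum of such a function and any driver satisfying \eqref{C1}. The sum can have infinite $1/2$-H\"older norm and infinite total variation on every interval.
\item Condition (S1) concerns only one sequence of scales, which may be arbitrarily sparse. Between these scales, $|U_t-U_{t-s}|/\sqrt s$ may be unbounded.
\item Let $U$ be $\sqrt\kappa$ times the running maximum of Brownian motion, or equivalently its local time at $0$. For every $\kappa>0$, the upper limit in \eqref{C1} is almost surely infinite at the first passage time of any given level. Nevertheless, almost surely, there is a simple trace if $\kappa<2\pi$ and there is none if $\kappa>2\pi$.
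\end{itemize}

We should also say what is not covered. Brownian motion itself has infinite $2$-variation, and Theorem \ref{sharp} shows that no bound of the above type on the $p$-variation with $p>2$ can explain the existence of the SLE trace. Our conditions do not replace Lind's, since (S1) recovers it only for $\|U\|_{1/2}<2$. We do not decide the case $\kappa=2\pi$ of the last example, and we have no closed form for $c_p$ when $2<c_p<4$.

The paper is arranged as follows. Theorem \ref{main} is proved in Section \ref{sec-main}. The main tool is a change of time under which the real part of a complex solution of the reverse time equation solves the real equation exactly. The delay of the new clock is one quarter of the squared imaginary part. Section \ref{sec-comparison} proves Theorem \ref{comparison}. In Section \ref{sec-sharp} we invert the change of time to prove Theorem \ref{sharp}.

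\section{Proof of Theorem \ref{main}}\label{sec-main}

In Subsection \ref{sub-escape} we show that there is a simple trace if the reverse time flow leaves the real line at a sequence of scales. Subsection \ref{sub-real} reduces this property to a real variable problem and settles (S1). The other two conditions are treated in Subsections \ref{sub-S2} and \ref{sub-S3}.

\subsection{The reverse time flow and the continuity of the trace}\label{sub-escape}

For $0\le v\le t\le T$, define $F_{t,v}:\HH\to\HH$ by
\[
F_{t,v}(z)=g_v(f_t(z+U_t))-U_v .
\]
Then $F_{v,w}\circ F_{t,v}=F_{t,w}$, and $F_{t,0}$ maps $\HH$ onto $H_t$. Write $\beta_r=\beta^t_r=U_t-U_{t-r}$. By \eqref{LDE}, the path $Z_r=X_r+iY_r=F_{t,t-r}(z)$ solves $dZ=d\beta-2\,dr/Z$, that is,
\begin{equation}\label{rev}
dX_r=d\beta_r-\frac{2X_r}{|Z_r|^2}\,dr,\qquad dY_r=\frac{2Y_r}{|Z_r|^2}\,dr .
\end{equation}
The drift of $X$ points towards $0$, and the derivative of $Y^2$ lies in $[0,4]$. Hence
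\begin{equation}\label{basic}
|X_r|\le|\Re z|+V_\infty(t,r),\qquad \Im z\le Y_r\le\Im z+2\sqrt r .
\end{equation}
Moreover $\partial_r\log F'_{t,t-r}(z)=2/Z_r^2$ and $\Re(2/Z^2)-2/|Z|^2=-\dot Y^2$. This gives the usual formula for the hyperbolic derivative,
\begin{equation}\label{hyp}
\frac{|F_{t,v}'(z)|\,\Im z}{\Im F_{t,v}(z)}=\exp\Big(-\int_0^{t-v}\dot Y_r^2\,dr\Big).
\end{equation}

\begin{definition}
Let $0<\eta\le1/4$. A number $s\in(0,t]$ is an $\eta$-escape scale at $t$ if $V_\infty(t,s)\le\sqrt s/\eta$ and
\begin{equation}\label{escape}
\Im F_{t',t-s}(z)\ge\eta\sqrt s\qquad\text{whenever }t-\eta^2s\le t'\le t,\ z\in\HH,\ |z|\le\eta\sqrt s .
\end{equation}
We call $t$ an escape time if, for some $\eta$, it has arbitrarily small $\eta$-escape scales.
\end{definition}

The next proof locates the tip by hyperbolic contraction. For self-similar drivers, a related argument is in \cite{Sch}.

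\begin{proposition}\label{criterion}
If every $t\in(0,T]$ is an escape time, then $U$ has a simple trace.
\end{proposition}

\begin{proof}
Fix $t>0$. For $\eta$-escape scales $s_1>s_2>\cdots$ at $t$, consider the rectangles
\[
Q_k=\big\{w:\ |\Re w|\le2\sqrt{s_k}/\eta,\ \ \eta\sqrt{s_k}\le\Im w\le3\sqrt{s_k}\big\}.
\]
Choose the scales so that $s_{k+1}\le\eta^2s_k$ and $Q_{k+1}\subset\{|z|\le\eta\sqrt{s_k}/2\}$. By \eqref{basic} and \eqref{escape}, the map $F_{t-s_{k+1},t-s_k}$ sends $Q_{k+1}$ into $Q_k$. It raises imaginary parts there by at least $\eta\sqrt{s_k}/2$ in time at most $s_k$. By \eqref{hyp} and the Cauchy-Schwarz inequality, its hyperbolic derivative on $Q_{k+1}$ is at most $e^{-\eta^2/4}$.

The hyperbolic length of a segment in $Q_n$ is bounded in terms of $\eta$ alone. Therefore the nested compact sets $F_{t-s_n,t-s_1}(Q_n)$ shrink to one point $w\in Q_1$.

For each $n$, we have $F_{t',t-s_n}(z)\in Q_n$ when $(t',z)\in[0,T]\times\HH$ is close enough to $(t,0)$. For $t'\le t$ this follows from \eqref{basic} and \eqref{escape}. For $t'>t$ we write $F_{t',t-s_n}=F_{t,t-s_n}\circ F_{t',t}$ and note that $F_{t',t}(z)\to0$ by \eqref{basic}. Consequently the joint limit
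\[
\gamma_t:=\lim_{(t',z)\to(t,0)}F_{t',0}(z)=F_{t-s_1,0}(w)\in H_{t-s_1}
\]
exists. At $t=0$ the joint limit is $0$, by \eqref{basic}. Hence the limit \eqref{RS} exists and is continuous, and $\gamma$ is the trace. Since $s_1$ can be taken arbitrarily small, $\gamma_t\in H_v\subset\HH\setminus\gamma[0,v]$ for all $v<t$. So the trace is simple.
\end{proof}

\subsection{Reduction to the real equation}\label{sub-real}

We say that a function $W$ \emph{carries} the interval $(\sigma,\tau)$ if some measurable function $\xi$, positive almost everywhere, satisfies
\[
\xi(u)+\int_\sigma^u\frac2\xi\le W(u)\qquad\text{for almost every }u\in(\sigma,\tau).
\]
We call $\xi$ a \emph{witness}. Its restriction is a witness for any subinterval. Part (b) of the next lemma is a quantitative form of Lind's observation \cite{Lind} that capture needs the constant $4$.

\begin{lemma}\label{carry}
\textup{(a)} A constant $M>0$ carries $(\sigma,\tau)$ if and only if $4(\tau-\sigma)\le M^2$.

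\textup{(b)} If $0<c<4$, $\sigma>0$ and $c\sqrt u$ carries $(\sigma,\tau)$, then $\log(\tau/\sigma)\le4\pi c/\sqrt{16-c^2}$.
\end{lemma}

\begin{proof}
Let $\xi$ be a witness and $A(u)=\int_\sigma^u2/\xi$.

(a) We have $2=\xi A'\le(M-A)A'$ almost everywhere, which integrates to $2(\tau-\sigma)\le M^2/2$. For the converse, take $\xi(u)=\sqrt{M^2-4(u-\sigma)}$.

(b) The function $w=A/\sqrt u$ satisfies, almost everywhere, $0\le w<c$ and
\[
2uw'\ge\frac4{c-w}-w\ge\frac{(w-c/2)^2+\omega^2}{c},\qquad\text{where }\omega=\sqrt{4-c^2/4}.
\]
Separating variables gives $\frac12\log(\tau/\sigma)\le\pi c/\omega$.
\end{proof}

If $\xi$ is continuous and has no zero on $I=(\sigma,\tau)$, we write
\[
m_I(u)=\sup_{w\in I,\ w\le u}\Big(|\xi(w)|+\int_\sigma^w\frac2{|\xi|}\Big),\qquad\text{with }\sup\emptyset=0 .
\]

\begin{lemma}\label{timechange}
Suppose that \eqref{escape} fails for given $t,s,\eta$, and put $d=\eta^2s$. Then there is a continuous function $\xi:[2d,s]\to\R$, nonzero almost everywhere, with the following property. If $2d\le u_0<u\le s$ and $1\le p<\infty$, then
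\begin{equation}\label{key}
\Big(\sum_Im_I(u)^p\Big)^{1/p}\le\sqrt d+V_p(t,u),
\end{equation}
where $I$ runs over the components of $\{\xi\ne0\}\cap(u_0,s)$.
\end{lemma}

\begin{proof}
Let $(t',z)$ violate \eqref{escape}, and put $r_0=t-t'\le d$. The path $Z_r=F_{t',t-r}(z)$ solves \eqref{rev} on $[r_0,s]$ with $\beta=\beta^t$. It satisfies $|Z_{r_0}|\le\sqrt d$ and $Y_s^2<d$. Define a new clock by
\[
\theta(r)=r+\frac{Y_s^2-Y_r^2}{4},\qquad\text{so that}\qquad\dot\theta=\frac{X^2}{|Z|^2}.
\]
Then $\theta(r)\ge r$, $\theta(s)=s$, and $\theta_0:=\theta(r_0)<2d$.

On an interval where $\theta$ is constant, $X$ vanishes and $\beta$ is constant. So $X=\xi\circ\theta$ and $\beta=b\circ\theta$ for continuous functions $\xi,b$ on $[\theta_0,s]$. The substitution $u=\theta(r)$ shows that $\{\xi=0\}$ is a null set and that $\int2\,du/|\xi|=\int2|X|\,dr/|Z|^2<\infty$. It turns the first equation of \eqref{rev} into
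\[
d\xi=db-\frac{2\,du}{\xi}.
\]
Since $\theta(r)\ge r$, we also have $\|b\|_{p;[\theta_0,u]}\le V_p(t,u)$.

On a component $(\sigma,\tau)$ of $\{\xi\neq0\}\cap(\theta_0,s)$, the equation gives
\[
|\xi(w)|+\int_\sigma^w\frac2{|\xi|}=|\xi(\sigma)+b(w)-b(\sigma)| .
\]
Here $\xi(\sigma)=0$ unless $\sigma=\theta_0$, and $|\xi(\theta_0)|\le\sqrt d$. The components are disjoint, so Minkowski's inequality yields \eqref{key} with $\theta_0$ in place of $u_0$. Increasing $u_0$ can only decrease the left side.
\end{proof}

The next statement extends the estimate behind \cite[Lemma 2.5]{STW} from total variation to $2$-variation.

\begin{proposition}\label{S1}
A time satisfying \textup{(S1)} is an escape time.
\end{proposition}

\begin{proof}
There are $c<2$ and arbitrarily small $s$ with $V_2(t,s)\le c\sqrt s$. Choose $\eta\le1/4$ with $(\eta+c)^2<4(1-2\eta^2)$. For such $s$ we have $V_\infty(t,s)\le\sqrt s/\eta$. If \eqref{escape} failed, then Lemma \ref{carry}(a) and \eqref{key} with $u_0=2d$ would give
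\[
4(1-2\eta^2)s=4\sum_I|I|\le\sum_Im_I(s)^2\le(\eta+c)^2s,
\]
a contradiction.
\end{proof}

\subsection{The constants $c_p$ and the condition (S2)}\label{sub-S2}

Two observations about \eqref{adm} will be used. First, $a=\phi-x$ solves
\begin{equation}\label{a}
a'=\frac2{\phi-a},\qquad a(\sigma)=0 .
\end{equation}
Second, $x$ can be prolonged to $[\sigma,\sigma r)$ by $x(u)^2=x(r)^2-4(u-r)$ for $u\ge r$, and then
\begin{equation}\label{prolong}
x(u)+\int_\sigma^u\frac2x=\phi(\min\{u,r\}),\qquad\sigma\le u<\sigma r .
\end{equation}

\begin{proposition}\label{constants}
\textup{(a)} The constant $c_p$ is nonincreasing in $p$. Moreover $c_{3/2}<3.7$, $c_p>2$ for $p<2$, and $c_p\to c_2=2$ as $p\uparrow2$.

\textup{(b)} There is $p_0>1$ such that $c_p=4$ for $1\le p\le p_0$.

\textup{(c)} If $p<2$ and $c_p<4$, then $c_p$ is $p$-admissible, with $x(r)^2=4(\sigma-1)r$.
\end{proposition}

\begin{proof}
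(a) The function $\phi$ increases with $c$ and with $p$, and raising $\phi$ lowers the solution of \eqref{a}. So admissibility is preserved when $c$ or $p$ is increased. Taking $r=\sigma$ in \eqref{adm} gives
\[
c_p\le2\sqrt{\sigma(\sigma-1)}\,(\sigma^{p/2}-1)^{-1/p}\qquad\text{for all }\sigma>1 .
\]
With $\sigma=2$ we get $c_{3/2}<3.7$. Letting $p\uparrow2$ and then $\sigma\downarrow1$, we get $c_2\le\lim_{p\uparrow2}c_p\le2$.

Conversely, suppose that \eqref{adm} holds. Apply Lemma \ref{carry}(a) to \eqref{prolong}, on $(\sigma,\sigma r)$ and on $(\sigma,\sigma^2)$:
\[
4\sigma(r-1)\le\phi(r)^2\le c^2(r-1),\qquad4\sigma(\sigma-1)\le c^2(\sigma^p-1)^{2/p}.
\]
The first inequality gives $c^2\ge4\sigma$, so $c_p\ge2$. For fixed $p<2$ and $c\le4$, the second keeps $\sigma$ away from $1$, so $c_p>2$.

(b) It suffices to show that $c=4$ is not admissible for $p$ near $1$. Put $w=x/\sqrt u$, $\mu=(1-u^{-p/2})^{1/p}$ and $q=2\sqrt{\sigma-1}$. Then
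\[
2uw'=4\mu^{1-p}-w-\frac4w,\qquad w(\sigma)=4\mu(\sigma),
\]
and we must show that $w<q$ as long as $w$ is positive. Since $x\le\phi<4\sqrt u$, this is clear for $\sigma\ge5$.

As $\sigma\downarrow1$ we have $\mu(\sigma)\asymp q^{2/p}$, uniformly in $p\in[1,3/2]$. So there is $\sigma_0>1$ such that $w(\sigma)<q$ and $\mu(\sigma)^{1-p}<1/q$ for these $p$ and all $\sigma\le\sigma_0$. As $\mu$ is increasing, $w=q$ would then imply $w'<0$. Hence $w$ does not reach $q$.

For $\sigma_0\le\sigma\le5$, the inequality $w+4/w\ge4$ gives
\[
w\le4\mu(\sigma)+2\int_\sigma^\infty(\mu^{1-p}-1)\frac{du}u .
\]
Since $\mu\ge1-u^{-1/2}$, dominated convergence shows that the right side tends to $4(1-\sigma^{-1/2})$ as $p\downarrow1$, uniformly in $\sigma\in[\sigma_0,5]$. This limit is less than $q$, because $4(\sqrt\sigma-1)\le\sigma<\sigma(\sqrt\sigma+1)$.

(c) Take admissible constants less than $4$ which decrease to $c_p$, with data $\sigma_n,r_n,x_n$. By the proof of (a), $\sigma_n$ stays in a compact subset of $(1,4]$. By Lemma \ref{carry}(b), $r_n$ is bounded. Hence $\phi'\le C$ on all the intervals $[\sigma_n,r_n]$, and $x_n(r_n)$ is bounded away from $0$. Once $x_n<2/C$, it keeps decreasing, so $x_n\ge\min\{2/C,x_n(r_n)\}$ on $[\sigma_n,r_n]$. We can therefore pass to the limit in \eqref{adm} along a subsequence. If the last inequality in \eqref{adm} were strict in the limit, a slightly smaller $c$ would be admissible.
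\end{proof}

The role of $c_p$ is explained by the next lemma. Below this constant, between two zeros of $\xi$, the squared $p$-variation grows by a larger factor than time does.

\begin{lemma}\label{gain}
Let $1\le p\le2$ and $0<c<c_p$. There is $\delta\in(0,1)$ with the following property. Let $\xi$ be continuous and positive on $I=(\sigma,\tau)$, where $\sigma>0$, and let $\rho>0$ satisfy
\[
\rho^p+m_I(u)^p\le c^pu^{p/2}\qquad\text{for }\sigma<u\le\tau .
\]
Then $\tau/\sigma\le\Lambda^{1-\delta}$, where $\Lambda=(1+m_I(\tau)^p/\rho^p)^{2/p}$.
\end{lemma}

\begin{proof}
We first show that $\tau<\sigma\Lambda$ if in addition $\rho<c\sqrt\sigma$. By the scaling $\xi\mapsto\lambda\xi(\cdot/\lambda^2)$, we may assume that $\rho=c$. Then $\sigma>1$, $m_I\le\phi$, and $M:=m_I(\tau)=\phi(\Lambda)$. The claim is trivial if $\Lambda\ge\tau$.

If $\Lambda\le\sigma$, we use that \eqref{adm} fails when both of its parameters equal $\Lambda$. Together with Lemma \ref{carry}(a), this gives $4(\tau-\sigma)\le M^2<4(\Lambda-1)\Lambda\le4(\Lambda-1)\sigma$, as claimed.

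If $\sigma<\Lambda<\tau$, let $A(u)=\int_\sigma^u2/\xi$. Then $A<\phi$ on $[\sigma,\Lambda]$ and $A'\ge2/(\phi-A)$. By comparison, the solution of \eqref{a} exists on $[\sigma,\Lambda]$ and satisfies $a\le A$. As $c$ is not admissible, $x=\phi-a$ satisfies $x(\Lambda)^2<4(\sigma-1)\Lambda$. The constant $M-A(\Lambda)\le x(\Lambda)$ carries $(\Lambda,\tau)$. So $\tau-\Lambda<(\sigma-1)\Lambda$, which again is the claim.

In the general case, fix $k<1$ and $c'$ with $c/\sqrt k<c'<c_p$. Translate $I$ to the left by $(1-k)\sigma$. A time $u\ge\sigma$ becomes a time at least $ku$, so the case just treated applies with $c'$ in place of $c$. With $R=\tau/\sigma$, it yields
\[
1+(R-1)/k<\Lambda .
\]
By Lemma \ref{carry}(b), $R$ is bounded in terms of $c$. The quotient $\log R/\log(1+(R-1)/k)$ is continuous and less than $1$ for $R>1$, and it tends to $k$ as $R\downarrow1$. So it is at most some $1-\delta$ on the relevant range.
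\end{proof}

\begin{proposition}\label{S2}
A time satisfying \textup{(S2)} is an escape time.
\end{proposition}

\begin{proof}
Choose $0<c_0<c<c_p$ such that $V_p(t,u)\le c_0\sqrt u$ for all small $u$, and let $s$ be small. Put $C=\max\{2,4/(c-c_0)^2\}$, and let $\eta\le1/4$ satisfy $C\eta^2<1$. Then $V_\infty(t,s)\le\sqrt s/\eta$.

Suppose that \eqref{escape} fails, and apply Lemma \ref{timechange} with $u_0=Cd$. For $u_0\le u\le s$, the nondecreasing function
\[
P(u)=\Big(d^{p/2}+\sum_Im_I(u)^p\Big)^{1/p}
\]
satisfies $\sqrt d\le P(u)\le2\sqrt d+c_0\sqrt u\le c\sqrt u$. On the closure of a component $I=(\sigma,\tau)$ we have $P(u)^p=P(\sigma)^p+m_I(u)^p$. Lemma \ref{gain}, applied to $|\xi|$ with $\rho=P(\sigma)$, gives
\[
\log\frac\tau\sigma\le(1-\delta)\log\frac{P(\tau)^2}{P(\sigma)^2}.
\]
The components are disjoint and fill $(u_0,s)$ up to a null set. Summing over them, we obtain
\[
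\log\frac1{C\eta^2}\le(1-\delta)\log\frac{c^2}{\eta^2}.
\]
This is false if $\eta$ is small, depending only on $p,c_0,c$.
\end{proof}

\subsection{The condition (S3)}\label{sub-S3}

\begin{proposition}\label{S3}
A time satisfying \textup{(S3)} is an escape time.
\end{proposition}

\begin{proof}
Write $V(u)=V_1(t,u)$. By assumption, $V+\eps\sqrt u$ carries no interval $(0,s_0)$. In particular $V$ is finite, and hence continuous, near $0$. Fix an integer $N\ge128/\eps^2$, and put
\[
R=4^N,\qquad d_j=4^{-j},\qquad W=V+\tfrac\eps2\sqrt u .
\]

We first claim that $W$ fails to carry $(d_j,Rd_j)$ for infinitely many $j$. Otherwise there are witnesses $\xi_j$ on these intervals for all large $j$, and we average them. For large $i$ and $u\in(d_i,d_{i-1})$, let
\[
\xi(u)=\frac1N\sum_{j=i}^{i+N-1}\Big(\xi_j(u)+\frac\eps4\sqrt u\Big).
\]
By convexity, $2/\xi$ is at most the average of the functions $2/(\xi_j+\frac\eps4\sqrt u)$. Integrating, we get for $u\in(d_i,d_{i-1})$
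\[
\int_0^u\frac2\xi\le\frac1N\sum_{j=i}^{i+N-1}\int_{d_j}^u\frac2{\xi_j}+\frac1N\sum_{j\ge i+N}\int_0^{Rd_j}\frac{8\,dw}{\eps\sqrt w}.
\]
The last term equals $32\sqrt{d_i}/(N\eps)$, which is at most $\frac\eps4\sqrt u$. Thus $\xi(u)+\int_0^u2/\xi\le W(u)+\frac\eps2\sqrt u$ almost everywhere near $0$, contradicting (S3).

So there are arbitrarily small $\sigma$ for which $W$ does not carry $(\sigma,R\sigma)$. By Lemma \ref{carry}(a), $V(\sigma)<2\sqrt{R\sigma}$. Put $C=(2+16/\eps)\sqrt R$, and let $s$ be the largest number in $(\sigma,R\sigma]$ with $V(s)\le C\sqrt\sigma$. We claim that
\begin{equation}\label{nocarry}
V+\tfrac\eps4\sqrt u\quad\text{does not carry }(\sigma,s).
\end{equation}
This is clear if $s=R\sigma$. Otherwise $V(s)=C\sqrt\sigma$. Given a witness $\xi$, the function $\tilde\xi=\xi+\frac\eps4\sqrt u$ would be a witness for $W$ on $(\sigma,s)$, with $\int_\sigma^s2/\tilde\xi\le16\sqrt{R\sigma}/\eps$. On $(s,R\sigma)$, the function $W$ exceeds this integral by at least the constant $2\sqrt{R\sigma}$, which carries $(s,R\sigma)$. Concatenating the two witnesses would show that $W$ carries $(\sigma,R\sigma)$. This proves \eqref{nocarry}.

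Finally, choose $\eta\le1/4$ with $\eta C\le1$, $2\eta^2R\le1$ and $\eta\sqrt R\le\eps/4$. It does not depend on $\sigma$, and $V_\infty(t,s)\le V(s)\le\sqrt s/\eta$. If \eqref{escape} failed, Lemma \ref{timechange} with $p=1$ and $u_0=\sigma$ would give
\[
|\xi(u)|+\int_\sigma^u\frac2{|\xi|}\le\sum_Im_I(u)\le V(u)+\eta\sqrt s\le V(u)+\frac\eps4\sqrt u,\qquad\sigma<u<s .
\]
This contradicts \eqref{nocarry}, so $s$ is an $\eta$-escape scale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{S1}, \ref{S2} and \ref{S3}, every $t\in(0,T]$ is an escape time. Proposition \ref{criterion} gives the simple trace. The last assertion is the case $p=1$ of (S2), by Proposition \ref{constants}(b).
\end{proof}

\section{Proof of Theorem \ref{comparison}}\label{sec-comparison}

\begin{proof}[Proof of (a) and (b)]
Put $\tilde U_t=(1+\eps)\|U\|_{1;[0,t]}$. We show that if (S3) fails at some $t$, then $\tilde U$ is captured. Part (a) then follows from Theorem \ref{main}.

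Choose $\delta\in(0,1)$ with $\delta/(2-\delta)\le\eps$. Since (S3) fails, $V_1(t,s)+\delta\sqrt s$ carries some interval $(0,s_0)$, with a witness $\xi$. Lemma \ref{carry}(a) gives $V_1(t,s)\ge(2-\delta)\sqrt s$ there, and therefore
\[
V_1(t,s)+\delta\sqrt s\le\tilde U_t-\tilde U_{t-s}.
\]
For $t-s_0<v\le t$, let $\bar G_v=\tilde U_t-\int_0^{t-v}2/\xi$. For almost every $v$,
\[
\bar G_v-\tilde U_v\ge\xi(t-v)>0\qquad\text{and}\qquad\frac{d\bar G_v}{dv}\ge\frac2{\bar G_v-\tilde U_v}.
\]
Start a solution of $\dot G=2/(G-\tilde U)$ from the value $\bar G_v$, at a time $v$ when $\bar G_v>\tilde U_v$. The function $(G-\bar G)^+$ is nonincreasing, so $G\le\bar G$ as long as $G$ exists. Since $\bar G_t=\tilde U_t$, the solution meets $\tilde U$ by time $t$.

For (b), we may assume by reflection that $U$ is nondecreasing, so that $U_t=\|U\|_{1;[0,t]}$. If $0<a<a_*$, then $a'U$ is not captured for some $a'>a$, and (a) applies to $aU$. The case $a=0$ is trivial. If $a>a_*$, then $aU$ is captured and so has no simple trace.
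\end{proof}

\begin{proof}[Proof of (c)]
Let $U_t=\max_{[0,t]}B$ for $t\ge0$, where $B$ is a standard Brownian motion. The inverse $\tau_l=\inf\{t:U_t>l\}$ is a subordinator with no drift and with L\'evy measure $\nu(dw)=(2\pi)^{-1/2}w^{-3/2}dw$.

Fix $a,x>0$ and consider the chain driven by $aU$. The gap $D_t=g_t(x)-aU_t$ satisfies $d(D^2)=4\,dt-2aD\,dU$. So $R_l=D_{\tau_l}$ satisfies
\[
d(R_l^2)=4\,d\tau_l-2aR_l\,dl .
\]
The gap increases while $U$ is constant. Hence $x$ is swallowed if and only if $R$ reaches $0$ at a finite level $l$.

We apply Lamperti's transformation \cite{Lamperti}. A jump of $\tau$ of size $R^2w$ increases $\log R$ by $\frac12\log(1+4w)$, and such jumps occur at rate $R^{-1}\nu(dw)$. In the clock $\int dl/R$, the process $\log R$ is therefore a L\'evy process $\Xi$, with drift $-a$ and with jumps $\frac12\log(1+4w)$ at rate $\nu(dw)$. Its mean increment per unit time is
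\[
-a+\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{\log(1+4w)}{w^{3/2}}\,dw=-a+\frac{4\pi}{2\sqrt{2\pi}}=\sqrt{2\pi}-a .
\]
The lifetime of $R$ is $\int_0^\infty\exp(\Xi_u)\,du$. By the law of large numbers, it is almost surely finite if $a>\sqrt{2\pi}$ and almost surely infinite if $a<\sqrt{2\pi}$.

Let $a>\sqrt{2\pi}$. By scaling, the swallowing time of $x$ has the law of $x^2$ times a fixed finite random variable. Letting $x\downarrow0$, we see that $aU$ is almost surely captured before time $T$.

Let $a<\sqrt{2\pi}$. Consider a solution started at a rational time, at a rational distance to the right of the driver. The driver is constant until the next time when $B=U$. By the strong Markov property at that time, the solution almost surely never meets the driver. Real solutions preserve their order, so almost surely no solution on the right meets the driver. Solutions on the left move away from it. Thus $aU$ is almost surely not captured.

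Applying both conclusions to rational $a$ and using (b), we get $a_*\ge\sqrt{2\pi}$ and $a_*\le\sqrt{2\pi}$ almost surely.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

We now prescribe the function $\xi$ of Lemma \ref{timechange} and recover a driver from it. Let $\xi:(0,u_*]\to\R$ be locally absolutely continuous with $\xi(0+)=0$. Assume that $\xi^2\xi'$ is locally bounded, $\xi^{-2}$ is locally integrable, and $\xi^{-1}$ is integrable. Put
\[
b(u)=\xi(u)+\int_0^u\frac2\xi,\qquad y(u)=\exp\Big(-\int_u^{u_*}\frac2{\xi^2}\Big),\qquad S(u)=u+\frac{y(u)^2}4,
\]
and assume further that
\begin{equation}\label{E}
y(0+)=0,\qquad E:=\int_0^{u_*}\frac{4y^2\,du}{\xi^2(\xi^2+y^2)}<\infty .
\end{equation}
Then $S$ is a homeomorphism of $[0,u_*]$ onto $[0,T]$, where $T=S(u_*)$. Define $U\in C_0[0,T]$ by $U_T-U_{T-S(u)}=b(u)$. Since $S(u)\ge u$,
\begin{equation}\label{transfer}
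\frac{V_p(T,S(u))}{\sqrt{S(u)}}\le\frac{\|b\|_{p;[0,u]}}{\sqrt u}.
\end{equation}

\begin{lemma}\label{realize}
The driver $U$ is locally Lipschitz on $[0,T)$. Suppose that there is no interval $(0,s_0)$ on which $\beta^T$ has constant sign and which is carried by $|\beta^T|$. Then $U$ is not captured and has no trace.
\end{lemma}

\begin{proof}
We have $S'=(\xi^2+y^2)/\xi^2$, so $b'/S'=(\xi^2\xi'+2\xi)/(\xi^2+y^2)$ is locally bounded. This proves the first assertion. By Theorem \ref{main}, $U$ has a simple trace on each $[0,t]$ with $t<T$, so it is not captured before $T$. If a real solution $G$ met $U$ at time $T$, then $\zeta(s)=|G_{T-s}-U_{T-s}|$ would satisfy $\beta^T_s=\pm(\zeta(s)+\int_0^s2/\zeta)$ with a fixed sign. This is excluded, so $U$ is not captured.

The formula for $S'$ shows that $Z_{S(u)}=\xi(u)+iy(u)$ solves \eqref{rev} on $(0,T]$ with $\beta=\beta^T$, and that $\int_0^T\dot Y^2=E$. Thus $z_0=Z_T$ satisfies $z_0=F_{T-s,0}(Z_s)$ for all $s>0$. Since $Z_s\to0$ as $s\to0$, we have $z_0\in K_T$. On the other hand, by \eqref{hyp} and Koebe's theorem, the disc with centre $z_0$ and radius $\frac14e^{-E}\Im z_0$ lies in $H_t$ for all $t<T$.

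Suppose that there is a trace $\gamma$ on $[0,T]$. Then $z_0\notin\gamma[0,T]$, so $\gamma[0,T]$ separates $z_0$ from $\infty$ in $\HH$. Since $\gamma$ is simple on $[0,T)$, this forces $\gamma_T\in\R\cup\gamma[0,v)$ for some $v\in(0,T)$.

Let $x$ be a limit point of $g_v(\gamma_t)$ as $t\uparrow T$. The map $f_v$ is continuous on $\overline\HH$, so $f_v(x)=\gamma_T\notin H_v\cup\{\gamma_v\}$. Hence $x$ is real and $x\ne U_v$. The flow started at time $v$ swallows the points $g_v(\gamma_t)$ by time $T$, and the set of points that it swallows by time $T$ is closed. So it swallows $x$, and $U$ is captured, a contradiction.
\end{proof}

Our first example is an explicit monotone relative of the spirals in \cite{MR,LMR}.

\begin{proof}[Proof of (c), and of (a) when $c_p=4$]
Write $\ell=\log(1/u)$. On a short interval $(0,u_*]$, let
\[
A(u)=2\sqrt u\Big(1+\frac3{4\ell}\Big),\qquad\xi=\frac2{A'}=2\sqrt u\Big(1+\frac3{4\ell}+\frac3{2\ell^2}\Big)^{-1}.
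\]
Both functions are increasing. So $b=\xi+A$ is increasing, and
\[
b(u)=\big(4+O(\ell^{-2})\big)\sqrt u,\qquad\frac2{\xi^2}=\frac1{2u}\Big(1+\frac3{2\ell}+O(\ell^{-2})\Big).
\]
It follows that $y\asymp\sqrt u\,\ell^{-3/4}$. The integrand in \eqref{E} is then $O(u^{-1}\ell^{-3/2})$, so \eqref{E} holds.

The driver $U$ is increasing, and $V_p(T,s)=\beta^T_s$ for all $p$. Since $S(u)/u-1\asymp\ell^{-3/2}$,
\[
4-\beta^T_s/\sqrt s\asymp\big(\log(1/s)\big)^{-3/2}\qquad\text{as }s\to0 .
\]
If $\beta^T$ carried some $(0,s_0)$, then Lemma \ref{carry}(b) on $(s^2,s)$ would give $\log(1/s)=O((\log(1/s))^{3/4})$ as $s\to0$. This is false, so Lemma \ref{realize} applies.
\end{proof}

The remaining examples are zigzags. Call $\zeta:[0,L)\to(0,\infty)$ a \emph{profile} if it is continuous and piecewise $C^1$, equals $2\sqrt{L-v}$ for $v$ near $L$, and
\[
m(v)=\zeta(v)+\int_0^v\frac2\zeta
\]
is nondecreasing with $m(L-)=1$. Take positive amplitudes $M_k$ with $\sum M_k<\infty$ such that
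\begin{equation}\label{amplitudes}
M_k\ge2^{-k^2},\qquad M_{k+1}\le(1-1/k)M_k\qquad\text{for all large }k .
\end{equation}
Put
\[
u_k=L\sum_{j>k}M_j^2,\qquad\eps_k=16^{-k}M_k,\qquad J_k=\big(u_{k-1}-\eps_k^2/4,\ u_{k-1}\big).
\]
For large $k$, define
\[
\xi(u)=(-1)^kM_k\,\zeta\Big(\frac{u-u_k}{M_k^2}\Big)\qquad\text{for }u\in[u_k,u_{k-1})\setminus J_k,
\]
and extend $\xi$ continuously so that $\xi^3$ is affine on each $J_k$. Let $u_*=u_{k_0}$ with $k_0$ large.

\begin{lemma}\label{zigzag}
This function $\xi$ satisfies all the assumptions of Lemma \ref{realize}, and $b$ has finite total variation. For $1\le p<\infty$ and $u\in[u_k,u_{k-1})\setminus J_k$,
\begin{equation}\label{zigvar}
\|b\|_{p;[0,u]}\le\Big(\sum_{j>k}M_j^p+M_k^p\,m\Big(\frac{u-u_k}{M_k^2}\Big)^p\Big)^{1/p}+O(\eps_k).
\end{equation}
\end{lemma}

\begin{proof}
On $J_k$, the function $\xi$ moves monotonically from $(-1)^k\eps_k$ to $(-1)^{k-1}M_{k-1}\zeta(0)$. Direct integration and the Cauchy-Schwarz inequality give
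\begin{equation}\label{ramp}
\int_{J_k}\xi^{-2}\le\frac{6|J_k|}{\zeta(0)^2M_k^2}=O(16^{-2k}),\qquad\int_{J_k}|\xi|^{-1}=O(\eps_k).
\end{equation}
On the rest of $[u_k,u_{k-1})$, the integral of $2/|\xi|$ is at most $M_k$. The regularity and integrability assumptions on $\xi$ follow.

Next we check \eqref{E}. On an interval of length comparable to $M_k^2$ just before $J_k$, we have $\xi^2=4(u_{k-1}-u)$. Integrating $2/\xi^2$ over it gives $y(u_k)\le C16^{-k}y(u_{k-1})$. Hence $y(u_{k-1})\le4^{-k^2}e^{O(k)}$, and in particular $y(0+)=0$. On $[u_k,u_{k-1})\setminus J_k$ we have $|\xi|\ge\eps_k$. By \eqref{amplitudes}, this set contributes to $E$ at most
\[
4y(u_{k-1})^2LM_k^2\eps_k^{-4}\le4^{-k^2}e^{O(k)}.
\]
By \eqref{ramp}, $J_k$ contributes $O(16^{-2k})$. So $E<\infty$.

To estimate the variation, define $\tilde b$ by $\tilde b(0)=0$ and the following rule. Outside the intervals $J_k$, let $d\tilde b=db$. On $J_k$, let $d\tilde b=0$ before the zero of $\xi$, and $d\tilde b=d\xi$ after it. By \eqref{ramp}, $b-\tilde b$ has total variation $O(\eps_k)$ on $[0,u_{k-1}]$.

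The path $\tilde b$ consists of monotone runs. Run $k$ has increment $(-1)^kM_k$, and at the time $u$ in \eqref{zigvar} it has covered the distance $M_km((u-u_k)/M_k^2)$. The amplitudes increase with time, so each complete run covers the range of all earlier runs. Hence the increment of $\tilde b$ over any interval is bounded in absolute value by its increment over a subinterval lying in a single run, namely one of the last two runs that meet the interval. As $x^p$ is superadditive, \eqref{zigvar} follows. With $p=1$, it shows that $b$ has finite total variation.

Finally, at the left endpoint of $J_k$ we have
\[
(-1)^kb=(M_k-M_{k+1}+M_{k+2}-\cdots)+O(\eps_k)\ge M_k/k-O(\eps_k)>0
\]
for large $k$. So $\beta^T$ changes sign in every interval $(0,s_0)$.
\end{proof}

\begin{proof}[Proof of (b), and of (a) when $c_p<4$]
By Lemmas \ref{realize} and \ref{zigzag}, each zigzag gives a driver with the general properties listed in the theorem. It is enough to prove the inequality $\le$ in (a) and (b). Indeed, all times before $T$ satisfy (S1), so a strict inequality would produce a trace by Theorem \ref{main}. By \eqref{transfer}, we only have to bound $\|b\|_{p;[0,u]}/\sqrt u$.

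For (b), take $\zeta(v)=\sqrt{1-4v}$, so that $L=1/4$ and $m\equiv1$, and take $M_k=1/k!$. At the left endpoint $u$ of $J_k$ we have $u\sim M_k^2/4$, and \eqref{zigvar} gives $\|b\|_{1;[0,u]}\le(1+o(1))M_k$.

For (a) with $p\ge2$, take the same profile and $M_k=k^{-2}$. If $u\in[u_k,u_{k-1})$, then $u\sim k^{-3}/12$. For finite $p$, \eqref{zigvar} at the time $u_{k-1}$ gives
\[
\|b\|_{p;[0,u]}\le(1+o(1))(2p-1)^{-1/p}k^{-2+1/p}.
\]
This is $(2+o(1))\sqrt u$ for $p=2$, and $o(\sqrt u)$ for $p>2$. The case $p=\infty$ follows from $V_\infty\le V_3$.

For (a) with $p<2$ and $c_p<4$, take $c=c_p$ and $\sigma,r,x$ as in Proposition \ref{constants}(c), with $x$ prolonged as in \eqref{prolong}. Then $x(u)=2\sqrt{\sigma r-u}$ for $u\ge r$. Put
\[
\zeta(v)=\frac{x(\sigma+\phi(r)^2v)}{\phi(r)},\qquad L=\frac{\sigma(r-1)}{\phi(r)^2},\qquad M_k=\phi(r)\,r^{-k/2}.
\]
By \eqref{prolong}, $\zeta$ is a profile. We have $u_k=\sigma r^{-k}$ and $\sum_{j>k}M_j^p=c^pr^{-kp/2}$. The first term on the right of \eqref{zigvar} is therefore at most
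\[
r^{-k/2}\big(c^p+\phi(r^ku)^p\big)^{1/p}=c\sqrt u,
\]
and $\eps_k=o(\sqrt u)$. For $u\in J_k$, we use the bound at $u_{k-1}=(1+o(1))u$. Hence $\|b\|_{p;[0,u]}\le(c_p+o(1))\sqrt u$ as $u\to0$.
\end{proof}

\begin{remark}
For a zigzag driver $U$, the function $\beta^T$ changes sign infinitely often, so no multiple of $U$ is captured. Hence the variation function in Theorem \ref{comparison}(a) cannot be replaced by $U$ itself.
\end{remark}

\end{document}
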